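\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{ejems}[teor]{Examples}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\lo}{\otimes^{\mathbf L}}

\begin{document}
\title{Flat objects and flat dimension in categories of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

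\begin{abstract}
Let $X$ be a separated scheme of finite type over a field. A quasi-coherent sheaf $F$ has a geometric flat dimension, read from its stalks, and a categorical one, as an object of $Qcoh(X)$. We determine the relation between them: the categorical flat dimension is the supremum of the numbers $i+\cd\overline{\{x\}}$ with $\Tor_i^{\cO_{X,x}}(F_x,\kappa(x))\neq0$, where $\cd$ denotes cohomological dimension. We also find all objects of $Qcoh(X)$ that are flat in the sense of Stenstr\"om. In particular, a variety has a nonzero one only if it is affine. Along the way we obtain a Govorov--Lazard theorem in which perfect complexes replace the missing projectives, and a valuative criterion for affineness.
\end{abstract}

\section{Introduction}

Following Stenstr\"om \cite{S}, an object $F$ of a locally finitely presented Grothendieck category is called \emph{flat} when each morphism from a finitely presented object to $F$ lifts along each epimorphism onto $F$. For modules this is ordinary flatness. For quasi-coherent sheaves it competes with the \emph{geometric} notion, which asks for flat stalks. Estrada and Saor\'{\i}n \cite{ES} asked how the two are related. They showed that there is no nonzero flat object on $\mathbf P^n(R)$, for $n>0$, nor on projective schemes whose coordinate ring satisfies a depth condition.

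Later work compared the two notions for the category as a whole. Prest and Sl\'avik \cite{PS} proved that the corresponding purities on a quasi-compact and quasi-separated scheme agree only in the affine case. Kanda \cite{Ka} proved that a divisorial noetherian scheme is affine if products of quasi-coherent sheaves are exact. Martini, Parra, Saor\'{\i}n and Virili \cite{MPSV} showed that exactness of products is equivalent to having enough flat objects. These results do not say which individual sheaves are flat, or how far from flat the others are.

We answer both questions for all separated schemes of finite type over a field, with no assumption of properness, projectivity or regularity. Flat resolutions are not available, so we define the flat dimension $\fd F$ by a factorization property (definition \ref{defi.fd}). It is the usual flat dimension for modules over a noetherian ring, and the projective dimension for finitely presented objects. For a point $x$, let $c(x)$ be the cohomological dimension of its closure. Our main result is theorem \ref{teor.formula}:

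\begin{teor}
Let $X$ be a separated scheme of finite type over a field and let $F\neq0$ be a quasi-coherent sheaf on $X$. Then
$$\fd F=\sup\{\,i+c(x):\ x\in X,\ \Tor_i^{\cO_{X,x}}(F_x,\kappa(x))\neq0\,\}.$$
Moreover, $\fd F\leq n$ if and only if every morphism from a perfect complex to $F$ factors through a perfect complex of projective dimension at most $n$.
\end{teor}

Deleting $c(x)$ from the formula gives the geometric flat dimension. Thus the cohomological dimensions of closed subvarieties account for the whole difference between the two notions. The formula gives the projective dimension in $Qcoh(X)$ of every coherent sheaf, and that of every countably generated sheaf up to one (corollaries \ref{cor.examples} and \ref{cor.countable}). It also shows that every nonzero sheaf on a smooth proper variety of dimension $d$ has flat dimension exactly $d$.

Objects of flat dimension zero are flat. The converse needs a separate argument, which leads to theorem \ref{teor.flat} and corollary \ref{cor.noflat}:

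\begin{teor}
A sheaf $F$ is a flat object of $Qcoh(X)$ if and only if it is geometrically flat and every point $x$ with $F_x\otimes\kappa(x)\neq0$ has affine closure. There is a nonzero flat object if and only if some irreducible component of $X$ is affine.
\end{teor}

The obstacle here is that the ring of global functions of a variety need not be noetherian. We overcome it by constructing a real valuation on any non-affine variety (theorem \ref{teor.valuation}). A special case is corollary \ref{cor.valuative}:

\begin{teor}
A quasi-affine variety $Z$ is affine if and only if every real valuation of its function field that is nonnegative on $\Gamma(Z,\cO_Z)$ has a centre on $Z$.
\end{teor}

Several ideas come from earlier work. The upper bound for $\fd F$ uses a t-structure of the kind classified in \cite{AJS} and \cite{DS}. Over rings, classes defined by bounds on fibrewise Tor, and their Govorov--Lazard properties, are studied in \cite{HHL,HL}. The lower bound rests on proposition \ref{prop.faithful}, whose quasi-affine case is the finite type case of a question of Hochster and Jeffries \cite{HJ}. Its proof follows their idea of thickening a subvariety, with neighbourhoods of the diagonal in place of Frobenius; differential operators have played this role for regular rings since \cite{Ly}. The valuation is obtained from Skoda's division theorem, the Cartier operator and Eisenstein's bound on denominators.

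The ground field is needed: the formula is false over $\mathbb Z$ (examples \ref{ejems}). In particular, we do not recover the results of \cite{ES} over arbitrary base rings.

\section{Flat dimension in locally finitely presented categories}

\begin{defi}\label{defi.fd}
Let $\mathcal G$ be a locally finitely presented Grothendieck category and let $n\geq0$. A morphism $u:C\to C'$ of finitely presented objects is \emph{$n$-null} if $\Ext^{n+1}(u,N)=0$ for all $N\in\mathcal G$. The \emph{flat dimension} $\fd F$ of an object $F$ is the least $n$ such that every morphism $C\to F$, with $C$ finitely presented, factors as $C\stackrel{u}{\to}C'\to F$ with $u$ an $n$-null morphism. It is infinite if there is no such $n$.
\end{defi}

\begin{rem}\label{rem.fd}\rm
Embedding $N$ in an injective object shows that an $n$-null morphism is $(n+1)$-null. If $F$ is finitely presented, then factoring its identity shows that $\fd F$ is the projective dimension $\pd F$, defined by the vanishing of $\Ext$. If $\fd F=0$, then $F$ is flat: an extension ending in $F$, pulled back through $C'$ to $C$, splits. Over a noetherian ring, $u$ is $n$-null exactly when the induced map of $n$-th syzygies factors through a projective module. Applying the Govorov--Lazard theorem to the $n$-th syzygy of $F$, one then recovers the usual flat dimension.
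\end{rem}

From now on, $k$ is a field and schemes are separated and of finite type over $k$. A \emph{variety} is an integral scheme, and \emph{sheaf} means quasi-coherent sheaf. The finitely presented sheaves are the coherent ones, and each sheaf is the direct union of its coherent subsheaves.

We write $\cd X$ for the largest $j$ such that $H^j(X,N)\neq0$ for some sheaf $N$, and $c(x)=\cd\overline{\{x\}}$. We have $\cd X\leq\dim X$, and $\cd X=0$ exactly when $X$ is affine. Also $c(y)\leq c(x)$ for $y\in\overline{\{x\}}$. By d\'evissage, a sheaf supported at points with $c(x)\leq m$ has no cohomology in degrees $>m$.

Let $D(X)$ be the derived category of $Qcoh(X)$. We use three standard facts.
\begin{itemize}
\item[(F1)] $D(X)$ is compactly generated and its compact objects are the perfect complexes \cite{Ne}. For $P$ perfect, $\Hom(P,M[j])=H^j(X,P^\vee\lo M)$, and this commutes with direct limits of sheaves $M$.
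\item[(F2)] Given a coherent sheaf $C$ and an integer $m$, there is a morphism $P\to C$ with cone in $D^{\leq m}(X)$, where $P$ is perfect and is acyclic outside the support of $C$ (\cite{LN}, \cite[Tag 08ES]{St}).
\item[(F3)] If $\cI$ is a coherent ideal, $U=X\setminus V(\cI)$ and $B$ is bounded below, then $\varinjlim_n\Hom(\cI^n,B[j])=H^j(U,B)$ \cite{De}.
\end{itemize}
A perfect complex $P$ has \emph{projective dimension at most $n$} when $\Hom(P,N[j])=0$ for all sheaves $N$ and all $j>n$.

\begin{lema}\label{lem.perfect}
Let $F$ be a sheaf on $X$ and let $n\geq0$.
\begin{enumerate}
\item If each morphism from a perfect complex to $F$ factors through a perfect complex of projective dimension at most $n$, then $\fd F\leq n$.
\item If $\fd F\leq n$, then each morphism $P\to F$ with $P$ perfect factors as $P\stackrel{w}{\to}P'\to F$, where $P'$ is perfect and $\Hom(w,N[n+1])=0$ for all sheaves $N$.
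\end{enumerate}
\end{lema}

\begin{proof}
If $P\to C$ has its cone in $D^{\leq -n-3}(X)$, then $\Ext^{n+1}(C,N)\to\Hom(P,N[n+1])$ is bijective for all $N$.

1) Given $C\to F$ with $C$ coherent, choose such a $P\to C$ by (F2). Factor $P\to F$ through $P'$ of projective dimension at most $n$. By (F1) there is a coherent subsheaf $C'\subseteq F$, receiving both $C$ and $P'$, such that the two morphisms $P\to C'$ agree. Then $\Ext^{n+1}(C',N)\to\Hom(P,N[n+1])$ is zero, so $C\to C'$ is $n$-null.

2) By (F1) we can factor the morphism as $P\to C\stackrel{u}{\to}C'\to F$, with $u$ an $n$-null morphism. Choose $P'\to C'$ by (F2), with cone $E$ in degrees $\leq-n-3$ and so low that $\Hom(P,E)=0$. Then $P\to C'$ lifts to $w:P\to P'$. Any morphism $P'\to N[n+1]$ extends to $C'$, and therefore vanishes on $P$.
\end{proof}

\section{The top cohomology of a variety has no annihilator}

\begin{prop}\label{prop.faithful}
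Let $Z$ be a variety, put $c=\cd Z$, and let $w:M'\to M$ be a morphism of coherent sheaves that is nonzero at the generic point. There is a sheaf $N$ for which
$$H^c(Z,M'\otimes N)\longrightarrow H^c(Z,M\otimes N)$$
is nonzero. In particular, no nonzero global function annihilates $H^c(Z,N)$ for all $N$.
\end{prop}

\begin{proof}
Let $W$ be any scheme with $\cd W\leq c$. The functor $H^c(W,?)$ preserves colimits. Hence there is a sheaf $\omega_W^c$ with a natural isomorphism
$$\Hom(N,\omega^c_W)\cong\Hom_k(H^c(W,N),k).$$
If $g:W'\to W$ is finite, then comparing the represented functors gives an isomorphism of $g_*\cO_{W'}$-modules
\begin{equation}\label{eq.finite}
g_*\omega^c_{W'}\cong\sHom(g_*\cO_{W'},\omega^c_W).
\end{equation}

Let $Y\subseteq Z$ be minimal among the closed subvarieties with $\cd Y=c$, and let $y$ be its generic point. Then $\omega^c_Y\neq0$. A torsion sheaf on $Y$ has vanishing $H^c$, by minimality, so it has no nonzero morphism to $\omega^c_Y$. Therefore $\omega^c_{Y,y}$ is a nonzero vector space over $\kappa(y)$.

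We claim that $\omega^c_{Z,y}$ is a faithful $\cO_{Z,y}$-module. Let $W_m\subseteq Z\times_kY$ be defined by the $m$-th power of the ideal of the graph of $Y\hookrightarrow Z$. Let $(B,\mathfrak n)$ be the local ring of $Z\times_kY$ at the generic point of the graph. Both projections $W_m\to Y$ and $W_m\to Z$ are finite. So (\ref{eq.finite}) gives two descriptions of the generic stalk of $\omega^c_{W_m}$ as a $B$-module:
$$\Hom_{\kappa(y)}(B/\mathfrak n^m,\omega^c_{Y,y})\cong\Hom_{\cO_{Z,y}}(B/\mathfrak n^m,\omega^c_{Z,y}).$$
The left side is faithful over $B/\mathfrak n^m$. Thus any $f\in\cO_{Z,y}$ that annihilates $\omega^c_{Z,y}$ maps into $\bigcap_m\mathfrak n^m=0$. The homomorphism $\cO_{Z,y}\to B$ is flat and local, hence injective, and the claim follows.

Since $w$ is generically nonzero, there are linear maps $\cO_{Z,y}\to M'_y$ and $M_y\to\cO_{Z,y}$ whose composition through $w_y$ is multiplication by some $f\neq0$. By the claim, the morphism $\sHom(M,\omega^c_Z)\to\sHom(M',\omega^c_Z)$ is nonzero at $y$. Put $N=\sHom(M,\omega^c_Z)$. The evaluation $M\otimes N\to\omega^c_Z$ has nonzero composition with $M'\otimes N\to M\otimes N$. By the definition of $\omega^c_Z$, this proves the proposition.
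\end{proof}

\section{The flat dimension of a quasi-coherent sheaf}

We abbreviate $\Tor_i^{\cO_{X,x}}(F_x,\kappa(x))$ to $\Tor_i(F,x)$. Recall that if $\Tor_i(F,x)=0$ for all $x$ and all $i>n$, then the stalks of $F$ have flat dimension at most $n$. Indeed, on an affine open set $\Spec R$, suppose that $\mathfrak p$ is maximal among the primes with $\Tor_i^R(R/\mathfrak p,F)\neq0$ for some $i>n$. Each $a\notin\mathfrak p$ acts bijectively on this module, which therefore equals $\Tor_i(F,\mathfrak p)=0$, a contradiction. Taking $n=-1$, we see that a nonzero sheaf has some nonzero $\Tor_i(F,x)$.

\begin{teor}\label{teor.formula}
For a sheaf $F$ on $X$ and an integer $n\geq0$, the following assertions are equivalent:
\begin{enumerate}
\item $\fd F\leq n$.
\item $\Tor_i(F,x)=0$ whenever $i+c(x)>n$.
\item Every morphism from a perfect complex to $F$ factors through a perfect complex of projective dimension at most $n$.
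\end{enumerate}
\end{teor}

\begin{proof}
$3)\Rightarrow1)$ is part of lemma \ref{lem.perfect}.

$1)\Rightarrow2)$ Suppose that $\Tor_i(F,x)\neq0$ and $i+c>n$, where $c=c(x)$. Choose a coherent subsheaf $C\subseteq F$ for which $\Tor_i(C,x)\to\Tor_i(F,x)$ is nonzero. By (F2), we obtain $P\to F$, with $P$ perfect, which is nonzero on $H^{-i}(?\lo\kappa(x))$. Since $\fd F\leq i+c-1$, lemma \ref{lem.perfect} gives a morphism $w:P\to P'$ of perfect complexes such that
$$H^{-i}(w\lo\kappa(x))\neq0\quad\text{and}\quad\Hom(w,N[i+c])=0\ \text{ for all sheaves }N.$$
Let $\beta:B'\to B$ be the derived restriction of $w^\vee$ to the variety $Z=\overline{\{x\}}$. Then $H^i(\beta)_x\neq0$. By the projection formula, $H^{i+c}(Z,\beta\lo N)=0$ for every sheaf $N$ on $Z$.

Take an element of $H^i(B')_x$ that is not killed by $\beta$. By (F3), it is induced by a morphism $J[-i]\to B'$, where $J$ is a nonzero ideal of $\cO_Z$. Let $K=\kappa(x)$, viewed as a constant sheaf on $Z$. A linear form on $H^i(B)_x$ that is nonzero on the image of our element defines a morphism $B\to K[-i]$. By (F1), this factors through $M[-i]$ for a coherent subsheaf $M\subseteq K$. The composition
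$$J[-i]\longrightarrow B'\stackrel{\beta}{\longrightarrow}B\longrightarrow M[-i]$$
is the shift of a generically nonzero morphism of sheaves $J\to M$. It induces zero on $H^c(Z,?\lo N)$, for every $N$. As $c=\cd Z$, the higher Tor sheaves do not contribute to $H^c$, so we may replace $\lo$ by $\otimes$. This contradicts proposition \ref{prop.faithful}.

$2)\Rightarrow3)$ Let $\mathcal U$ be the class of complexes $E$ with $E_x\in D^{\leq n-c(x)}(\cO_{X,x})$ for all $x$. It is closed under coproducts, extensions and derived tensor products with objects of $D^{\leq0}(X)$. Let $\mathcal S$ consist of the perfect complexes in $\mathcal U$. If $S\in\mathcal S$ and $N$ is a sheaf, then the $t$-th cohomology sheaf of $S\lo N$ is supported at points with $c(x)\leq n-t$. Hence $H^j(X,S\lo N)=0$ for $j>n$. That is, $S^\vee$ has projective dimension at most $n$.

Let $\alpha:P\to F$ be given, with $P$ perfect. The t-structure generated by $\mathcal S$ \cite{AJSo} provides a triangle
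$$E\longrightarrow P^\vee\longrightarrow G\longrightarrow E[1]$$
with $\Hom(S,G)=0$ for all $S\in\mathcal S$. Here $E$ is a homotopy colimit of iterated extensions of coproducts of objects of $\mathcal S$. So $E\in\mathcal U$. Moreover, since $\mathcal S$ is closed under extensions, each morphism from a perfect complex to $E$ factors through an object of $\mathcal S$ (see \cite[Section 2.2]{BV}). We shall prove that $G\lo F\in D^{>0}(X)$.

First, a complex $T$ with $\Hom(Q,T)=0$ for all perfect $Q\in D^{\leq0}(X)$ lies in $D^{>0}(X)$. Otherwise, for some $t\leq0$, a coherent subsheaf of its $t$-cycles would have nonzero image in $H^t(T)$, and (F2) would give a nonzero morphism from such a $Q$. As $Q\lo S\in\mathcal S$, we deduce that
\begin{equation}\label{eq.coaisle}
S^\vee\lo G\in D^{>0}(X)\quad\text{for all }S\in\mathcal S.
\end{equation}
Taking $S=\cO_X[\dim X-n]$ shows that $G$ is bounded below. It is bounded above because $E$ is.

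Fix $x\in X$, let $\fm$ be the maximal ideal of $\cO_{X,x}$ and put $m=n-c(x)$. By (F2) there is a perfect complex $S\in D^{\leq m}(X)$, supported on $\overline{\{x\}}$, with $H^m(S)=\cO_{\overline{\{x\}}}$. It belongs to $\mathcal S$. By (\ref{eq.coaisle}), the complex
$$\mathbf R\!\Hom(S_x,\mathbf R\Gamma_\fm G_x)\cong\mathbf R\!\Hom(S_x,G_x)$$
lies in positive degrees. If $t$ is the lowest degree with $H^t_\fm(G_x)\neq0$, then this complex has cohomology $\Hom(\kappa(x),H^t_\fm(G_x))\neq0$ in degree $t-m$. Thus $H^t_\fm(G_x)=0$ for $t\leq m$. On the other hand, assertion 2 implies that $\Tor_i(L,F_x)=0$ for all $i>m$ and all $\fm$-torsion modules $L$. It follows that
$$\mathbf R\Gamma_\fm(G_x\lo F_x)\cong(\mathbf R\Gamma_\fm G_x)\lo F_x$$
lies in positive degrees.

The complex $G\lo F$ is bounded, since the stalks of $F$ have flat dimension at most $n$. Applying the previous paragraph at an associated point of its lowest nonzero cohomology sheaf, we get $G\lo F\in D^{>0}(X)$.

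Consequently $\alpha\in H^0(X,P^\vee\lo F)$ lifts to $H^0(X,E\lo F)$. The functor $H^0(X,?\lo F)$ is homological and preserves coproducts. So each element of its value at $E$ comes from a perfect complex mapping to $E$ \cite[Section 2]{Kr}, and hence from an object $S\in\mathcal S$. This says that $\alpha$ factors as $P\to S^\vee\to F$.
\end{proof}

\begin{cor}\label{cor.examples}
Let $F\neq0$ be a sheaf on $X$.
\begin{enumerate}
\item If $F$ is coherent, then $\pd F=\sup\{\pd_{\cO_{X,x}}F_x+c(x):\ F_x\neq0\}$.
\item If $X$ is a variety and $F$ is geometrically flat, then $\fd F=\cd X$.
\item If $X$ is a smooth proper variety, then $\fd F=\dim X$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion 1 follows from the theorem and remark \ref{rem.fd}. In assertion 2, $F$ is torsionfree, so its generic fibre is nonzero, and $c(x)\leq\cd X$ for all $x$. In assertion 3, we have $c(x)=\dim\overline{\{x\}}$, and $\Tor_i(F,x)=0$ for $i>h=\dim\cO_{X,x}$. The Koszul complex identifies $\Tor_h(F,x)$ with the socle of $F_x$, which is nonzero at an associated point of $F$.
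\end{proof}

\begin{cor}\label{cor.countable}
If $F\neq0$ is the union of a countable chain $(C_m)$ of coherent subsheaves, then $\fd F\leq\pd F\leq\fd F+1$.
\end{cor}

\begin{proof}
For each sheaf $N$ there are exact sequences
$$0\to{\varprojlim}^1\Ext^{j-1}(C_m,N)\to\Ext^j(F,N)\to\varprojlim\Ext^j(C_m,N)\to0.$$
If $\fd F\leq n$, then the towers $(\Ext^j(C_m,N))_m$ are pro-zero for $j>n$, and so $\pd F\leq n+1$.

If $\pd F\leq n$, then $\varprojlim$ and $\varprojlim^1$ of the tower $(\Ext^{n+1}(C_m,N))_m$ vanish for all $N$. By (F1) and (F2), the functors $\Ext^{n+1}(C_m,?)$ preserve coproducts. A tower is Mittag-Leffler if $\varprojlim^1$ vanishes on the sum of countably many copies of it \cite{Em}. Hence all these towers are pro-zero. Suppose that, for some $m$, no inclusion $C_m\to C_{m'}$ is $n$-null. Taking for $N$ the coproduct of one witness for each $m'$ gives a contradiction. Thus $\fd F\leq n$.
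\end{proof}

\begin{ejems}\label{ejems}\rm
1) Let $X$ consist of an affine line and a projective line meeting at one point, and let $F$ be the function field of the affine line. Then $\fd F=0$. Yet $X$ has no nonzero projective coherent sheaf, by corollary \ref{cor.examples}: such a sheaf would be locally free, hence nonzero on the projective line. So perfect complexes cannot be replaced by coherent sheaves in assertion 3 of the theorem.

2) Datta, Switala and Zhang \cite{DSZ} show that Reisner's monomial ideal $I$ in $R=\mathbb Z[x_0,\dots,x_5]$ has top local cohomology $H^4_I(R)\neq0$ annihilated by $2$. Then $X=\Spec R\setminus V(I)$ has $\cd X=3$, and multiplication by $2$ on $\cO_X$ is $2$-null. Hence $\fd\cO_X[1/2]\leq2$, whereas the formula would give $3$.
\end{ejems}

\section{Valuations on non-affine varieties}

Valuations in this section take values in $\mathbb R\cup\{\infty\}$, and the trivial valuation is allowed.

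\begin{teor}\label{teor.valuation}
Let $Z$ be a non-affine variety with function field $K$. Let $Z=U_1\cup\dots\cup U_r$ be a cover by nonempty affine open sets, and let $\cI_i$ be a coherent ideal with zero set $Z\setminus U_i$. There is a valuation $v$ of $K$, trivial on $k$, such that
$$v(a)\geq n\quad\text{for all }i,\text{ all }n\geq0\text{ and all }a\in\Gamma(Z,\cI_i^n).$$
\end{teor}

We begin with some reductions. Some irreducible component of $Z_{\bar k}$ is non-affine, and so is its normalization, by Chevalley's theorem. We may pull the cover and the ideals back to this normalization and later restrict the valuation. So we assume that $k$ is algebraically closed and that $Z$ is normal. Put $A=\Gamma(Z,\cO_Z)$ and $d=\dim Z\geq1$.

If $\Gamma(Z,\cI_i)=0$ for all $i$, then the trivial valuation works. Otherwise, for some $0\neq a\in A$, the open set $Z_a$ is affine, with coordinate ring $A_a$. Then $K$ is the field of fractions of $A$, and every nonzero coherent ideal on $Z$ has a nonzero global section. Fix a separating transcendence basis $x_1,\dots,x_d\in A$ of $K$.

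Let $Z'\to Z$ be the normalized blow-up of $\cI_1\cdots\cI_r$, and write $\cI_i\cO_{Z'}=\cO_{Z'}(-D_i)$. We have $\Gamma(Z',\cO_{Z'})=A$. Put
$$\fa_{i,n}=\Gamma(Z',\cO_{Z'}(-nD_i))\subseteq A.$$
These are the sections of the integral closure of $\cI_i^n$. By finiteness of the normalization of the Rees algebras, there is an $e$ such that $\fa_{i,n+e}\subseteq\Gamma(Z,\cI_i^n)\subseteq\fa_{i,n}$ for all $i,n$. Finally, let $\mathcal B\subseteq A[t,t^{-1}]$ be the $A$-subalgebra generated by $t$ and all the $\fa_{i,n}t^{-n}$.

\begin{lema}\label{lem.Skoda}
For each $0\neq f\in A$ there is an integer $\ell>0$ such that $ft^{-\ell}$ is not integral over $\mathcal B$.
\end{lema}

\begin{proof}
Put $c=\cd Z\geq1$. By (F3), each class in $H^c(Z,N)$ vanishes on $\cI_i^n$ for large $n$, and so is annihilated by $\Gamma(Z,\cI_i^n)$. Proposition \ref{prop.faithful} therefore gives
\begin{equation}\label{eq.separated}
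\bigcap_n(\fa_{1,n}+\dots+\fa_{r,n})=0.
\end{equation}
Put $\eta=dx_1\wedge\dots\wedge dx_d$ and $\Omega_{i,n}=\Gamma(Z',\omega_{Z'}(-nD_i))$. Here $\omega_{Z'}$ is the sheaf of rational $d$-forms that are regular in codimension one. Choose $0\neq g\in A$ with $g\,\omega_{Z'}\subseteq\cO_{Z'}\eta$. Then $g\,\Omega_{i,n}\subseteq\fa_{i,n}\eta$. We shall prove that if $\ell>d$ and $ft^{-\ell}$ is integral over $\mathcal B$, then
\begin{equation}\label{eq.division}
f\eta\in\Omega_{1,n}+\dots+\Omega_{r,n},\qquad\text{where }n=\lfloor(\ell-d)/r\rfloor.
\end{equation}
If this held for all large $\ell$, then (\ref{eq.separated}) would give $gf=0$. So the lemma will follow.

\emph{Characteristic $p>0$.} If the equation of integral dependence has degree $m$, then $t^{\ell m}(ft^{-\ell})^q\in\mathcal B$ for all $q$. Take $q=p^s$ so large that $\ell(q-m)\geq qrn$. By the definition of $\mathcal B$, we can write $f^q=b_1+\dots+b_r$ with $b_i\in\fa_{i,qn}$. Let $\mathcal C$ be the $s$-th iterate of the Cartier operator on rational $d$-forms \cite[Section 1.3]{BK}. It is additive, it preserves regularity at smooth points, and $\mathcal C(h^q\xi)=h\,\mathcal C(\xi)$. Moreover $\mathcal C(x^{q-1}\eta)=\eta$, where $x=x_1\cdots x_d$. Hence
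$$f\eta=\mathcal C(f^qx^{q-1}\eta)=\sum_i\mathcal C(b_ix^{q-1}\eta),$$
and the $i$-th term lies in $\Omega_{i,n}$.

\emph{Characteristic zero.} The equation of integral dependence involves finitely many elements of $A$ and finitely many generators $a_jt^{-n_j}$, with $n_j\geq1$ and $0\neq a_j\in\fa_{i(j),n_j}$. Choose roots $b_j=a_j^{1/n_j}$ and put $L=K(b_j)_j$. Let $R$ be generated over $k$ by the $b_j$ and finitely many elements of $A$. We include $f$, the $x_i$, the elements just mentioned, and enough others for $R$ to have fraction field $L$. Then $f$ is integral over $\mathfrak c^\ell$, where $\mathfrak c=(b_j)_j\subseteq R$.

Take a projective resolution $Y\to\Spec R$ with $\mathfrak c\,\cO_Y=\cO_Y(-D)$. Then $f\eta\in\Gamma(Y,\omega_Y(-\ell D))$. Skoda's theorem gives
$$\Gamma(Y,\omega_Y(-mD))=\mathfrak c\cdot\Gamma(Y,\omega_Y(-(m-1)D))\quad\text{for }m>d.$$
We recall its proof (see \cite[Section 9.6]{La}). The sheaf $\cO_Y(-D)$ is generated by $d+1$ general linear combinations of the $b_j$. Twisting their exact Koszul complex by $\omega_Y(-mD)$ gives a complex whose terms are sums of sheaves $\omega_Y(-hD)$ with $h\geq0$. These have no higher cohomology, by relative Kawamata--Viehweg vanishing, so the complex remains exact on global sections.

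Thus $f\eta$ is a sum of forms $b\xi$, where $b$ is a monomial of degree $\ell-d$ in the $b_j$ and $\xi\in\Gamma(Y,\omega_Y)$. For each such term, some index $i$ occurs as $i(j)$ for at least $n$ factors of $b$. We claim that $\mathrm{Tr}_{L/K}(b\xi)\in\Omega_{i,n}$.

Let $V$ be the local ring of a prime divisor of $Z'$, let $\tau\in V$ be an equation of $D_i$, and let $V'$ be the integral closure of $V$ in $L$. Then $R\subseteq V'$ and $b/\tau^n\in V'$. By properness, $\Spec V'\to\Spec R$ lifts to $Y$, so $\xi$ is regular on $V'$. The trace takes regular $d$-forms on $V'$ to regular $d$-forms on $V$, and the claim follows. Since $\mathrm{Tr}_{L/K}(f\eta)=[L:K]f\eta$, we obtain (\ref{eq.division}).
\end{proof}

A \emph{semivaluation} on $A$ will mean a map $v:A\to[0,\infty]$ with $v(ab)=v(a)+v(b)$, $v(a+b)\geq\min\{v(a),v(b)\}$, $v(k^\times)=0$ and $v(0)=\infty$.

\begin{lema}\label{lem.semivaluation}
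For each $0\neq f\in A$ there is a semivaluation $v_0$ on $A$ such that $v_0(f)<\infty$ and $v_0\geq n$ on every $\fa_{i,n}$.
\end{lema}

\begin{proof}
Take $\ell$ as in lemma \ref{lem.Skoda}. Let $\Sigma$ be a finite set of pairs $(a,n)$, each with $n\geq0$ and $a\in\fa_{i,n}$ for some $i$. Assume that $\Sigma$ contains $(f,0)$ and that its first entries generate the field $K$. The element $ft^{-\ell}$ is not integral over the finitely generated algebra $k[t,\,at^{-n}:(a,n)\in\Sigma]$. So there is a discrete valuation $\mu$ of $K(t)$, nonnegative on this algebra, with $0\leq\mu(f)<\ell\mu(t)$. Then $v_\Sigma=\mu/\mu(t)$ satisfies $v_\Sigma(f)<\ell$ and $v_\Sigma(a)\geq n$ for $(a,n)\in\Sigma$. Let $v_0$ be a cluster point of the net $(v_\Sigma)$ in the compact space $[-\infty,\infty]^A$. It is nonnegative, because $\fa_{i,0}=A$, and it has the required properties.
\end{proof}

It remains to deform $v_0$ so that it is finite on all nonzero functions.

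\begin{proof}[Proof of theorem \ref{teor.valuation}]
Choose $0\neq f\in A$ such that $Z_f$ is affine and $(x_1,\dots,x_d):Z_f\to\mathbb A^d$ is \'etale. Take $v_0$ as in lemma \ref{lem.semivaluation}. By separability, there is a unique homomorphism of $k$-algebras $\theta:K\to K[[u_1,\dots,u_d]]$ that is the identity modulo $(u)$ and sends $x_j$ to $x_j+u_j$.

We claim that, after the substitution $u\mapsto f^{2h}u$ with $h$ large, $\theta$ maps $R=\cO_Z(U_i)$ into $R[[u]]$ for every $i$. Write $R=k[x][y_1,\dots,y_s]/(G_1,\dots,G_m)$, and let $J$ be the Jacobian matrix of $G$ with respect to $y$. Since $R_f$ is \'etale over $k[x]$, for large $h$ there is a matrix $M$ over $R$ with $MJ=f^hI$. Put $\theta(y)=y+z$. Expanding $G(x+u,y+z)=0$ and multiplying by $M$, we get
$$f^hz=\Phi(u,z).$$
Here $\Phi$ has coefficients in $R$, and each of its monomials involves $u$ or has degree at least two in $z$. Setting $u=f^{2h}u'$ and $z=f^hz'$ gives an equation $z'=\Psi(u',z')$, where $\Psi$ has the same two properties. Recursion on the degree shows that $z'$ has coefficients in $R$. This proves the claim.

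Make this substitution and write $\theta(a)=\sum_\alpha\theta_\alpha(a)u^\alpha$. Each $\theta_\alpha$ preserves the sheaf $\cO_Z$. Since $\theta$ is multiplicative, $\theta_\alpha(\cI_i^n)\subseteq\cI_i^{n-|\alpha|}$ for $|\alpha|\leq n$. Define
$$v(a)=\min_\alpha\{v_0(\theta_\alpha(a))+|\alpha|\}\qquad(a\in A).$$
This is the composition of $\theta$ with a Gauss extension of $v_0$ to $A[[u]]$, so it is a semivaluation. It is at least $n$ on $\Gamma(Z,\cI_i^n)$.

Suppose that $v(a)=\infty$. Then all $\theta_\alpha(a)$ lie in the prime ideal $\mathfrak p=v_0^{-1}(\infty)$, which does not contain $f$. Choose a closed point $z_0$ of $Z_f=\Spec A_f$ in $V(\mathfrak p)$. Following $\theta$ by evaluation at $z_0$ gives the Taylor expansion $A_f\to k[[u]]$ in the local coordinates $(x_j-x_j(z_0))/f(z_0)^{2h}$. This map is injective, so $a=0$. Hence $v$ extends to a valuation of $K$.
\end{proof}

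\begin{cor}\label{cor.valuative}
A quasi-affine variety $Z$ is affine if and only if every valuation of its function field that is nonnegative on $\Gamma(Z,\cO_Z)$ has a centre on $Z$.
\end{cor}

\begin{proof}
Necessity is clear. If $Z$ is not affine, cover it by affine open sets $Z_{g_i}$, where the $g_i$ are nonzero global functions. Apply the theorem to the ideals $g_i\cO_Z$. The resulting valuation has $v(g_i)\geq1$ for all $i$, so it has no centre on any $Z_{g_i}$.
\end{proof}

\section{The category of quasi-coherent sheaves on a non-affine variety has no nonzero flat objects}

\begin{teor}\label{teor.flat}
For a sheaf $F$ on $X$, the following assertions are equivalent:
\begin{enumerate}
\item $F$ is a flat object of $Qcoh(X)$.
\item $F$ is geometrically flat, and $\overline{\{x\}}$ is affine whenever $F_x\otimes\kappa(x)\neq0$.
\item $\fd F=0$.
\end{enumerate}
\end{teor}

\begin{proof}
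Theorem \ref{teor.formula} gives $2)\Rightarrow3)$, and remark \ref{rem.fd} gives $3)\Rightarrow1)$.

$1)\Rightarrow2)$ There is an epimorphism onto $F$ from a geometrically flat sheaf (see \cite{SS}). It splits over each coherent subsheaf of $F$, so it is a direct limit of split epimorphisms. Each stalk of $F$ is then a pure quotient of a flat module, and hence is flat.

Suppose that $F_x\otimes\kappa(x)\neq0$ and that $Z=\overline{\{x\}}$ is not affine. We identify sheaves on $Z$ with their direct images on $X$. Let $K=\kappa(x)$, and choose $U_i$, $\cI_i$ and $v$ as in theorem \ref{teor.valuation}. There is a nonzero morphism $F\to K$. Choose a coherent subsheaf $C\subseteq F$ on which it restricts to a nonzero morphism $\varphi$. Put $\bar C=C\otimes\cO_Z$, and take $s\in\bar C_x$ with $\varphi(s)=1$.

We claim that for each coherent subsheaf $M\subseteq K$ there is an integer $n(M)\geq0$ such that
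\begin{equation}\label{eq.small}
v(\psi(s))>0\quad\text{for all }i\text{ and all }\psi:\bar C\to\cI_i^{n(M)}M.
\end{equation}
Fix $i$, and let $M'\subseteq K$ be the image of $\sHom(\bar C,M)$ under evaluation at $s$. It is a coherent sheaf. By the Artin--Rees lemma there is an $e$ such that $\sHom(\bar C,\cI_i^nM)\subseteq\cI_i^{n-e}\sHom(\bar C,M)$ for all $n\geq e$. Choose $m\in K^\times$ with $mM'\subseteq\cO_Z$ on $U_i$, and then $e'$ with $m\,\cI_i^{e'}M'\subseteq\cO_Z$ on $Z$. For $n\geq e+e'$ and any $\psi:\bar C\to\cI_i^nM$, we get $m\psi(s)\in\Gamma(Z,\cI_i^{n-e-e'})$. Therefore $v(\psi(s))\geq n-e-e'-v(m)$, and the claim follows.

The ideals $\cI_i$ have no common zero. So the summation morphism
$$\bigoplus_M\bigoplus_{i=1}^r\cI_i^{n(M)}M\longrightarrow K$$
is an epimorphism. Pull it back along $F\to K$. Since $F$ is flat, $\varphi$ lifts along it, and the lift lands in a finite subsum. Evaluating at $s$ expresses $1$ as a finite sum of elements of positive valuation, by (\ref{eq.small}). This is impossible.
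\end{proof}

\begin{cor}\label{cor.noflat}
The category $Qcoh(X)$ has a nonzero flat object if and only if some irreducible component of $X$ is affine. In particular, a non-affine variety has no nonzero flat, and hence no nonzero projective, quasi-coherent sheaf.
\end{cor}

\begin{proof}
Let $F\neq0$ be a flat object. It is geometrically flat, so $F_x\otimes\kappa(x)\neq0$ for some $x$. Then $F_x$ is faithfully flat over $\cO_{X,x}$. Thus $F$ has nonzero fibre at the generic point of any component through $x$, and that component is affine by the theorem.

Conversely, let $\xi$ be the generic point of an affine component. The direct image of the structure sheaf of $\Spec\cO_{X,\xi}$ is geometrically flat, and its only nonzero fibre is at $\xi$. By the theorem, it is a flat object.
\end{proof}

\end{document}
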